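\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate,hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rk}[theo]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\AVR}{AVR}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\A}{\mathrm{A}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Mc}{\mathfrak{M}}
\newcommand{\Nc}{\mathfrak{N}}
\newcommand{\Cc}{\mathcal{C}}

\title[Compactness of Ricci expanders without an interior curvature bound]
{Compactness of expanding gradient Ricci solitons without an interior curvature bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

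\begin{abstract}
We study expanding gradient Ricci solitons with nonnegative Ricci curvature when only their geometry at infinity is controlled. In every dimension $n\geq3$, a bound on the asymptotic curvature ratio gives compactness, with smooth convergence away from one point. We show that this point can be singular in each of the dimensions $8,12,16,\dots$. In dimensions at most four, a lower bound on the asymptotic volume ratio is enough for smooth compactness.
\end{abstract}
\maketitle

\section{Introduction}

A Ricci flow that starts from a metric cone and respects its dilations is described by a single elliptic object, an expanding soliton. In this paper an \emph{expander} is a complete connected Riemannian manifold $(M^n,g)$ with a function $f$ such that
\[
\nabla^2f=\Ric(g)+\frac g2 .
\]
It is \emph{normalized} if $\int_Me^{-f}=(4\pi)^{n/2}$. The constant $\mu=|\nabla f|^2+R-f$, where $R$ is the scalar curvature, is then its entropy.

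We consider expanders with $\Ric(g)\geq0$. The potential of such an expander has exactly one critical point $p$, the \emph{tip}, and $M$ is diffeomorphic to $\RR^n$. With $r_p=d(p,\cdot)$ and $\omega_n$ the volume of the Euclidean unit ball, set
\[
\A^k(g)=\limsup_{x\to\infty}r_p(x)^{2+k}|\nabla^k\Rm|(x),\qquad
\AVR(g)=\lim_{r\to\infty}\frac{\vol B(p,r)}{\omega_nr^n}.
\]
These numbers record the geometry of the asymptotic cone, which is the initial condition of the flow. Our starting point is the following result.

\begin{theo}[Deruelle {\cite[Theorem 1.3]{Der}}]\label{thm-Der}
Fix $\lambda_0$ and $(\Lambda_k)_{k\geq0}$. The normalized $n$-dimensional expanders with
\[
\Ric(g)\geq0,\qquad \sup_M|\Rm|\leq\lambda_0,\qquad \A^k(g)\leq\Lambda_k\quad(k\geq0),
\]
pointed at their tips, form a compact set in the pointed $C^\infty$ topology. Along a subsequence, the asymptotic cones converge to the asymptotic cone of the limit, in the Gromov--Hausdorff sense and smoothly outside the apex.
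\end{theo}

The constant $\lambda_0$ bounds the solution and not its initial condition. One would like to delete it, that is, to know that the map sending an expander to its asymptotic cone is proper. We determine what remains of Theorem \ref{thm-Der} when this is done. Curvature can concentrate at the tip, and nowhere else.

\begin{theo}\label{thm-main}
Let $n\geq3$, and let $\Mc(n,\Lambda_0)$ be the class of normalized $n$-dimensional expanders with $\Ric(g)\geq0$ and $\A^0(g)\leq\Lambda_0$.
\begin{enumerate}
\item There are constants $v>0$, $\alpha\geq1$ and $C$ depending only on $n,\Lambda_0$, and constants $C_k$ depending only on $n,\Lambda_0,k$, such that every member satisfies $\AVR(g)\geq v$, $R\leq C$, $|\mu|\leq C$ and
\[
|\nabla^k\Rm|\leq C_k\max\big\{r_p^{-2},\,r_p^{-\alpha(k+2)}\big\}\qquad(k\geq0).
\]
If also $\A^j(g)\leq\Lambda_j$ for $j\leq k$, then $|\nabla^k\Rm|\leq C(n,k,\Lambda_0,\dots,\Lambda_k)\,r_p^{-2-k}$ on $\{r_p\geq1\}$.

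\item Every sequence $(M_i,g_i,f_i,p_i)$ in $\Mc(n,\Lambda_0)$ has a subsequence converging in the pointed Gromov--Hausdorff sense to a space $(X,d,p_\infty)$ homeomorphic to $\RR^n$. On $X\setminus\{p_\infty\}$ the metrics and the potentials converge smoothly to a normalized solution $(g_\infty,f_\infty)$ of the expander equation with $\Ric(g_\infty)\geq0$. Either the convergence is smooth on all of $X$, or the volume density of $X$ at $p_\infty$ is at most $1-\eta$, where $\eta=\eta(n)>0$.

\item The space $X$ has a unique asymptotic cone, which is the pointed Gromov--Hausdorff limit of the asymptotic cones of the $M_i$. If $\A^k(g_i)\leq\Lambda_k$ for all $i$ and $k$, then the cones converge smoothly outside the apex, and $\A^k(g_\infty)\leq\Lambda_k$ for all $k$.
\end{enumerate}
\end{theo}

When $\sup|\Rm|\leq\lambda_0$ is imposed again, the first alternative in (2) holds and we recover Theorem \ref{thm-Der} for $n\geq3$. Without that bound, the second alternative does occur.

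\begin{theo}\label{thm-ex}
Let $n=4m+4$ with $m\geq1$. There are constants $(\Lambda_k)_{k\geq0}$ and a family $(\RR^n,g_q,f_q)_{q>0}$ of normalized expanders, with tip at the origin, such that:
\begin{enumerate}
\item $\Ric(g_q)>0$, and $\A^k(g_q)\leq\Lambda_k$ for all $k$ and $q$;
\item the links of the asymptotic cones lie in a compact family of homogeneous metrics on $\Sph^{n-1}$ with sectional curvature greater than $1$;
\item $\max R_{g_q}$ does not depend on $q$, while $|\Rm(g_q)|(0)\to\infty$ as $q\to\infty$.
\end{enumerate}
In particular, Theorem \ref{thm-Der} is false without $\lambda_0$ in these dimensions, and the exceptional point in Theorem \ref{thm-main} cannot be removed.
\end{theo}

Part of the proof of Theorem \ref{thm-main} uses nothing about the cone except its volume. Let $\Nc(n,v)$ be the class of normalized $n$-dimensional expanders with $\Ric(g)\geq0$, $\AVR(g)\geq v>0$ and bounded curvature. No uniform curvature bound is meant here.

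\begin{theo}\label{thm-vol}
Let $n\geq2$ and $v>0$.
\begin{enumerate}
\item Every member of $\Nc(n,v)$ satisfies $0\leq R\leq\mu\leq C(n,v)$.
\item If $n\leq4$, the normalized expanders with $\Ric(g)\geq0$ and $\AVR(g)\geq v$ satisfy $|\Rm|\leq C(v)$. They form a compact set in the pointed $C^\infty$ topology, on which the asymptotic cone is continuous for the pointed Gromov--Hausdorff topology.
\item In every dimension the conclusions of \textup{(2)} hold, with a bound $C(n,v,K)$, for those expanders which in addition have sectional curvature at least $-K$.
\end{enumerate}
\end{theo}

\begin{rk}
\begin{itemize}
\item The products of the expanders of Theorem \ref{thm-ex} with a Gaussian expander on $\RR^{n-8}$ (take $m=1$) show that Theorem \ref{thm-vol}(2) fails in every dimension $n\geq8$.
\item The restriction $n\geq3$ in Theorem \ref{thm-main} is needed, since two-dimensional cones are flat whatever their angle.
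\item We do not decide whether the singular alternative of Theorem \ref{thm-main} occurs when $n\geq5$ is not a multiple of $4$, nor whether Theorem \ref{thm-vol}(2) holds for $n=5,6,7$. The exponent $\alpha$ is not claimed to be optimal.
\end{itemize}
\end{rk}

Earlier results that dispense with $\lambda_0$ assume a stronger curvature condition or a low dimension.
\begin{itemize}
\item For nonnegative curvature operator, $\lambda_0$ can be replaced by a volume bound; see Schulze--Simon \cite{SS} and the second compactness theorem in \cite[Section 4]{Der}. In dimension three the corresponding curvature estimate follows from work of Simon \cite{Sim}.
\item In dimension four, Bamler and Chen \cite{BC} proved that the asymptotic cone map is proper on expanders with $R\geq0$, under a topological condition satisfied by $\RR^4$. This covers the case $n=4$ of Theorem \ref{thm-main} when all the $\A^k$ are bounded. Theorem \ref{thm-vol}(2) needs the stronger sign condition $\Ric\geq0$, but no regularity of the cones.
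\item Theorem \ref{thm-vol}(1) is related to the vanishing of the asymptotic volume ratio for certain steady solitons with $\Ric\geq0$ (Ma--Zhang \cite{MZ}), and to the recent integral bound for $R$ on noncollapsed balls (Xu \cite{Xu}). We use neither.
\item The expanders of Theorem \ref{thm-ex} belong to a family constructed by Chi \cite{Chi2}, who proved that its members are complete and asymptotically conical. What is new is the positivity of the Ricci curvature, together with the uniform control of the cones, along a subfamily whose curvature blows up. The choice of subfamily was suggested by Chi's Ricci flat metric on $\RR^{4m+4}$ asymptotic to the cone over the Jensen sphere \cite{Chi1}.
\end{itemize}

The proof of Theorem \ref{thm-main} has two main steps. If $R(p)$ is large, the flow of $-\nabla f$ carries an almost Euclidean ball into the region of large curvature faster than pseudolocality allows. This bounds $R$. Once $R$ is bounded, the same flow is bi-Lipschitz with controlled constants, and it transports regularity inwards from infinity to every point except its fixed point.

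Section \ref{sec-prelim} collects the soliton identities and the local estimates that we quote. Section \ref{sec-asy} treats the geometry at infinity. Section \ref{sec-comp} contains the interior estimates and the proofs of Theorems \ref{thm-main} and \ref{thm-vol}. Theorem \ref{thm-ex} is proved in Section \ref{sec-ex}.

\section{Soliton identities and local estimates}\label{sec-prelim}

\subsection{The potential function and its flow}
Let $(M,g,f)$ be an expander with $\Ric\geq0$. Recall that $\nabla R=-2\Ric(\nabla f)$. We write
\[
F=|\nabla f|^2+R=f+\mu,\qquad R_*=R(p)=F(p),
\]
and we let $\psi_s$ be the flow of $\nabla f$. The next lemma is standard; compare \cite[Section 2]{Der}.

\begin{lemma}\label{lem-basic}
The flow $\psi_s$ is complete, and $R$ is nonincreasing along it. For $s>R_*$ the set $\{F\leq s\}$ is a smooth closed ball. Moreover,
\begin{gather}
0\leq R\leq R_*,\qquad \tfrac12g\leq\nabla^2f\leq(R_*+\tfrac12)g,\qquad |\nabla f|\geq\tfrac12r_p,\label{eq-hess}\\
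\tfrac14r_p^2\leq F-R_*\leq\min\big\{\tfrac12(R_*+\tfrac12)r_p^2,\ \sqrt{R_*}\,r_p+\tfrac14r_p^2\big\},\label{eq-F}\\
e^sg\leq\psi_s^*g\leq e^{(2R_*+1)s}g\qquad(s\geq0).\label{eq-psi}
\end{gather}
\end{lemma}

\begin{proof}
Since $\nabla^2f\geq g/2$, the function $F$ is proper with a single critical point, a nondegenerate minimum. This gives the statement on sublevel sets and the lower bounds for $F$ and $|\nabla f|$. From $|\nabla F|^2\leq F$ we get $\sqrt F\leq\sqrt{R_*}+r_p/2$, so $\nabla f$ grows at most linearly and is complete. We have $\langle\nabla R,\nabla f\rangle\leq0$, and $\psi_s(x)\to p$ as $s\to-\infty$. Hence $R\leq R_*$, and so $\Ric\leq R_*g$. The remaining bounds follow by integrating the Hessian estimate along geodesics and along the flow.
\end{proof}

The associated Ricci flow is
\[
g(t)=t\,\psi_{-\log t}^*g\quad(t>0),\qquad g(1)=g .
\]
It satisfies $0\leq\Ric(g(t))\leq(R_*/t)g(t)$. Thus $g(t)$ is nonincreasing in $t$, balls of a given radius grow with $t$, and
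\begin{equation}\label{eq-gt}
g\leq g(t)\leq t^{-2R_*}g\qquad(0<t\leq1).
\end{equation}
We write $d_t$ and $B_t$ for the distance and the balls of $g(t)$.

\subsection{Local estimates}
Put $V(x,r)=\vol B(x,r)/(\omega_nr^n)$. On limit spaces, $\vol$ is the $n$-dimensional Hausdorff measure. If $\Ric\geq0$ and $\AVR\geq v$, then $V(x,\cdot)$ is nonincreasing with values in $[v,1]$. We use five known results.

\begin{enumerate}[(A)]
\item \emph{Volume convergence} \cite{Col,CC}. Suppose complete $n$-manifolds with $\Ric\geq0$ and $\AVR\geq v$ converge to $X$ in the pointed Gromov--Hausdorff sense. Then $V(x_i,r)\to V(x,r)$ whenever $x_i\to x$. The function $V(x,\cdot)$ is continuous and nonincreasing. Its limit at $0$, the \emph{volume density} at $x$, equals $1$ for almost every $x$.

\item \emph{Pseudolocality.} There are $\eta,\varepsilon\in(0,1/2)$, depending only on $n$, with the following property. Let $g(t)$, $t\in[t_0,t_0+(\varepsilon r)^2]$, be a complete Ricci flow with bounded curvature. If $\Ric(g(t_0))\geq0$ and $V_{g(t_0)}(x,r)\geq1-2\eta$, then
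\[
|\Rm(g(t))|\leq\frac2{t-t_0}\quad\text{on }B_t(x,\varepsilon r),\qquad t_0<t\leq t_0+(\varepsilon r)^2 .
\]
This is Perelman's theorem \cite[Theorem 10.1]{Per}, in the noncompact form \cite[Theorem 8.1]{CTY}. Its isoperimetric hypothesis is supplied by \cite[Theorem 1.1]{CM}. We fix $\eta$ and $\varepsilon$ for the rest of the paper.

\item \emph{Persistence of a curvature bound} \cite{Lu}. There is $\varepsilon_0=\varepsilon_0(n,v)\in(0,1)$ with the following property. Let $g(t)$, $t\in[t_0,t_0+(\varepsilon_0r)^2]$, be a complete Ricci flow with bounded curvature. If at time $t_0$ we have $|\Rm|\leq r^{-2}$ on $B_{t_0}(x,r)$ and $V(x,r)\geq v$, then $|\Rm(g(t))|\leq(\varepsilon_0r)^{-2}$ on $B_t(x,\varepsilon_0r)$ for all these $t$.

\item \emph{Shi's estimates} \cite[Chapter 3]{MT}. Suppose $|\Rm|\leq Kr^{-2}$ on $B_{t_0}(x,r)\times[t_0,t_0+\tau]$, with $\tau\leq r^2$. Then at time $t_0+\tau$,
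\[
|\nabla^k\Rm|\leq C(n,k,K)\,r^{-2}\tau^{-k/2}\quad\text{on }B_{t_0}(x,r/2).
\]
If also $|\nabla^j\Rm|\leq Kr^{-2-j}$ on $B_{t_0}(x,r)$ at time $t_0$ for all $j\leq k$, the bound improves to $C(n,k,K)r^{-2-k}$.

\item \emph{Injectivity radius} \cite{CGT}. If $\Ric\geq0$, $\AVR\geq v$ and $|\Rm|\leq r^{-2}$ on $B(x,r)$, then the injectivity radius at $x$ is at least $cr$, with $c=c(n,v)>0$. By the Rauch comparison theorem we may also arrange that $V(x,cr)\geq1-\eta$.
\end{enumerate}

On a manifold or a limit space as in (A), we define the \emph{volume radius}
\[
\rho(x)=\sup\{r\in(0,1]: V(x,r)\geq1-\eta\},
\]
with $\sup\emptyset=0$.

\section{Estimates at infinity}\label{sec-asy}

\subsection{Distance to the asymptotic cone}

\begin{prop}\label{prop-cone}
Let $(M,g,f)$ be an expander with $\Ric\geq0$. As $t\to0$, the distances $d_t$ increase to a distance $d_0$ on $M$, and
\begin{equation}\label{eq-cone}
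0\leq d_0-d_t\leq C(n)(1+R_*)\sqrt t\qquad(0<t\leq1).
\end{equation}
The space $\Cc=(M,d_0,p)$ is the unique asymptotic cone of $(M,g)$.
\end{prop}

\begin{proof}
Apply the distance distortion estimate \cite[Lemma 8.3(b)]{Per} with $\Ric\leq R_*/t$ on balls of radius $\sqrt t$. It gives $0\geq\partial_td_t\geq-C(n)(1+R_*)/\sqrt t$, and integration yields \eqref{eq-cone}. The distance $d_0$ is continuous and $d_0\geq d_1$, so it is proper. Finally, $(M,d_t,p)$ is isometric to $(M,\sqrt t\,d_1,p)$.
\end{proof}

Thus $M$ and its cone have the same underlying set. We denote their volume radii by $\rho_g$ and $\rho_\Cc$.

\subsection{A lower bound for the volume}
The idea of using the theorem of Petrunin and Tuschmann is taken from \cite{Der}, where it is applied to the link. We apply it to level sets, so as to assume nothing about the derivatives of the curvature.

\begin{prop}\label{prop-avr}
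For $n\geq3$ there is $v=v(n,\Lambda_0)>0$ such that $\Mc(n,\Lambda_0)\subset\Nc(n,v)$.
\end{prop}

\begin{proof}
Fix a member of $\Mc(n,\Lambda_0)$. The function $r_p^2|\Rm|$ is bounded, and $d_t\geq d_1$ for $t\leq1$. Hence $r_p^2|\Rm(g(t))|$ is bounded on $M\times[1/2,1]$, and (D) gives $|\nabla\Rm|=O(r_p^{-2})$. Let $\nu=\nabla f/|\nabla f|$. By the soliton equation, $\Rm(\nabla f,\cdot,\cdot,\cdot)$ is a skew-symmetrization of $\nabla\Ric$. Therefore $\Rm(\nu,\cdot,\cdot,\cdot)=O(r_p^{-3})$.

Give the sphere $\Sigma_s=\{F=s\}$ the metric $h_s=g|_{\Sigma_s}/(4s)$. Its second fundamental form in $(M,g)$ is $(g/2+\Ric)/\sqrt{s-R}$, and $r_p^2/(4s)\to1$ on $\Sigma_s$ as $s\to\infty$. The Gauss equation gives
\[
\sec_{h_s}=4s\sec_g+1+o(1).
\]
We sum over an orthonormal frame, using $\Ric(g)\geq0$ and the decay of the curvatures containing $\nu$. For large $s$ this yields
\[
|\sec_{h_s}|\leq C(n,\Lambda_0),\qquad \Ric(h_s)\geq(n-2-o(1))h_s\geq\tfrac12h_s .
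\]
If $n=3$, the Gauss--Bonnet theorem bounds $\vol(h_s)$ from below. If $n\geq4$, we use \cite{PT}: a closed simply connected manifold with finite $\pi_2$, $\Ric\geq\delta>0$ and $\sec\leq1$ has injectivity radius bounded below in terms of $\delta$ and its dimension. In both cases $\vol(h_s)\geq c(n,\Lambda_0)>0$ for large $s$.

Since $|\nabla F|\leq\sqrt F$, the coarea formula gives $\vol\{F\leq s\}\geq c(n,\Lambda_0)s^{n/2}$ for large $s$. By \eqref{eq-F}, this set lies in $\overline B(p,2\sqrt s)$.
\end{proof}

\subsection{Uniform curvature decay}

\begin{prop}\label{prop-decay}
Let $n\geq3$. There are positive constants $c,D$, depending only on $n,\Lambda_0$, such that every member of $\Mc(n,\Lambda_0)$ satisfies
\begin{enumerate}
\item $\rho_\Cc\geq c\min\{1,r_p\}$ on $M$;
\item $|\nabla^k\Rm|\leq C(n,k,\Lambda_0)r_p^{-2}$ on $\{r_p\geq D\}$;
\item $|\nabla^k\Rm|\leq C(n,k,\Lambda_0,\dots,\Lambda_k)r_p^{-2-k}$ on $\{r_p\geq D\}$, provided $\A^j(g)\leq\Lambda_j$ for $j\leq k$.
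\end{enumerate}
\end{prop}

\begin{proof}
Fix $x\neq p$ and let $r=r_p(x)$. For $t_0\leq1$ and $y\in B_{t_0}(x,r/2)$ we have $d_{t_0}(p,y)\geq r/2$. The point $z=\psi_{-\log t_0}(y)$ therefore satisfies $r_p(z)\geq r/(2\sqrt{t_0})$. By self-similarity,
\[
d_{t_0}(p,y)^{2+j}|\nabla^j\Rm(g(t_0))|(y)=r_p(z)^{2+j}|\nabla^j\Rm(g)|(z).
\]
So if $\A^j(g)\leq\Lambda_j$, then for all sufficiently small $t_0$,
\begin{equation}\label{eq-initial}
|\nabla^j\Rm(g(t_0))|\leq(\Lambda_j+1)(2/r)^{2+j}\quad\text{on }B_{t_0}(x,r/2).
\end{equation}
How small $t_0$ must be depends on the expander, but this does not affect the constants.

Put $r'=r/(2\sqrt{\Lambda_0+1})$. By \eqref{eq-initial} with $j=0$, Proposition \ref{prop-avr} and (E), we have $V_{g(t_0)}(x,cr')\geq1-\eta$. Letting $t_0\to0$ and using (A) proves (1).

Choose $D$ so that $r\geq D$ implies $\varepsilon_0r'\geq1$. For such $r$, (C) gives $|\Rm|\leq(\varepsilon_0r')^{-2}$ on $B_{t_0}(x,\varepsilon_0r')\times[t_0,1]$. Now (2) and (3) follow from (D), with $\tau=1-t_0\geq1/2$, and from \eqref{eq-initial}.
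\end{proof}

\section{Interior estimates and compactness theorems}\label{sec-comp}

In this section $c$ and $C$ are positive constants depending only on $n$ and $v$, unless otherwise stated.

\subsection{The scalar curvature}

\begin{prop}\label{prop-scal}
Every member of $\Nc(n,v)$ satisfies $R_*\leq\mu\leq C$.
\end{prop}

\begin{proof}
We first claim that there is $\delta=\delta(n,v)\in(0,1)$ such that some $x\in B(p,1)$ has $V(x,\delta)\geq1-\eta$. Otherwise, take a sequence of counterexamples with $\delta_i\to0$ and pass to a Gromov--Hausdorff limit. By (A) the limit contains a point $x_\infty$, at distance less than $1/2$ from the base point, with $V(x_\infty,r)>1-\eta$ for some $r>0$. For points $x_i\to x_\infty$ and large $i$, we get $V(x_i,\delta_i)\geq V(x_i,r)>1-\eta$. This is a contradiction.

Let $T=(\varepsilon\delta)^2$ and $\sigma=\log(1+T)$. By (B) with $t_0=1$,
\[
R(\psi_{-\sigma}(x))=(1+T)R_{g(1+T)}(x)\leq C(n)/T=:K .
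\]
Since $R$ is monotone along the flow, $R(\psi_{-s}(x))\leq K$ for all $s\in[0,\sigma]$. On this interval,
\[
\frac d{ds}F(\psi_{-s}(x))=-(F-R)(\psi_{-s}(x))\leq K-R_* .
\]
We integrate, and use $F\geq R_*$ together with \eqref{eq-F} at $x$. This gives
\[
\sigma(R_*-K)\leq F(x)-R_*\leq\sqrt{R_*}+\tfrac14 .
\]
As $\sigma$ and $K$ depend only on $n$ and $v$, we conclude that $R_*\leq C$.

The normalization reads $e^{-\mu}=(4\pi)^{-n/2}\int_Me^{-F}$. By \eqref{eq-F} and volume comparison, the right-hand side is at most $e^{-R_*}$ and at least $(4\pi)^{-n/2}v\,\omega_ne^{-(\sqrt{R_*}+1/2)^2}$.
\end{proof}

\subsection{Transport of regularity}
It is well known that a Ricci bound slows down the growth of the full curvature along a Ricci flow; see \cite{KMW} for a local estimate. We need the following version.

\begin{lemma}\label{lem-transport}
There is $\beta=\beta(n,v)>0$ such that, for every member of $\Nc(n,v)$ and every $x\in M$,
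\begin{enumerate}
\item $|\nabla^k\Rm|\leq C(n,v,k)\rho_g(x)^{-2-k}$ on $B(x,c\rho_g(x))$;
\item $\rho_g(\psi_{-s}(x))\geq ce^{-\beta s}\rho_g(x)$ for all $s\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $L\in(1,2)$ with $L^{-2n}(1-\eta)\geq1-2\eta$. By Proposition \ref{prop-scal}, \eqref{eq-psi} and \eqref{eq-gt}, there is $\sigma=\sigma(n,v)\in(0,1/2)$ such that $\psi_s^*g$ and $g(t)$ lie between $g$ and $L^2g$ for all $s\in[0,\sigma]$ and $t\in[1-\sigma,1]$.

Let $s\in[0,\sigma]$, and put
\[
y=\psi_{-s}(x),\qquad r=\sqrt\sigma\rho_g(x),\qquad\tau=(\varepsilon r)^2\leq\sigma .
\]
The map $\psi_s:(M,g(1-\tau))\to(M,g)$ is $L$-bi-Lipschitz and sends $y$ to $x$. Hence
\[
V_{g(1-\tau)}(y,r)\geq L^{-2n}V_g(x,r/L)\geq1-2\eta .
\]
By (B) with $t_0=1-\tau$,
\begin{equation}\label{eq-step}
|\Rm(g(t))|\leq4/\tau\quad\text{on }B_t(y,\sqrt\tau),\qquad 1-\tau/2\leq t\leq1 .
\end{equation}
Take $s=0$. Since $B_1(x,\sqrt\tau/4)\subset B_{1-\tau/2}(x,\sqrt\tau/2)$, assertion (1) follows from \eqref{eq-step} and (D).

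For general $s\in[0,\sigma]$, estimate \eqref{eq-step} at $t=1$ and (E) give $\rho_g(y)\geq c\rho_g(x)$, with $c\in(0,1)$. Iterating this inequality proves (2), with $\beta=|\log c|/\sigma$.
\end{proof}

It follows that an expander is regular wherever its cone is, with a polynomial loss.

\begin{prop}\label{prop-point}
There is $\alpha=\alpha(n,v)\geq1$ such that every member of $\Nc(n,v)$ satisfies
\[
\rho_g\geq c\,\rho_\Cc^{\,\alpha},\qquad|\nabla^k\Rm|\leq C(n,v,k)\,\rho_\Cc^{-\alpha(k+2)} .
\]
\end{prop}

\begin{proof}
Suppose $r=\rho_\Cc(x)>0$, and let $\tau=(\varepsilon r)^2$. By Proposition \ref{prop-cone} and (A), there is $t_0\in(0,\tau/2)$ with $V_{g(t_0)}(x,r)\geq1-2\eta$. By (B), $|\Rm(g(\tau))|\leq4/\tau$ on $B_\tau(x,\sqrt\tau)$.

By self-similarity, this says that $|\Rm(g)|\leq4$ on $B(z,1)$, where $z=\psi_{-\log\tau}(x)$. So $\rho_g(z)\geq c$ by (E). Lemma \ref{lem-transport}(2), applied to $z$ with $s=-\log\tau$, gives $\rho_g(x)\geq c\tau^\beta$. Take $\alpha=\max\{1,2\beta\}$ and apply Lemma \ref{lem-transport}(1).
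\end{proof}

\begin{rk}
In Propositions \ref{prop-scal} and \ref{prop-point}, the boundedness of the curvature is used only through (B). A recent preprint of Huang and Peng \cite[Corollary 5.3]{HP} extends this form of pseudolocality to arbitrary complete flows. With their result, the assumption can be omitted from the definition of $\Nc(n,v)$.
\end{rk}

\subsection{Compactness}
The bound on $R_*$ makes \eqref{eq-cone} uniform. This allows us to exchange the blow-down with the limit along a sequence.

\begin{lemma}\label{lem-exchange}
Suppose a sequence in $\Nc(n,v)$ converges to $(X,d,p_\infty)$ in the pointed Gromov--Hausdorff sense. Then $X$ has a unique asymptotic cone, and the asymptotic cones $\Cc_i$ of the sequence converge to it.
\end{lemma}

\begin{proof}
The $\Cc_i$ are limits of $n$-manifolds with $\Ric\geq0$, so they form a precompact set. Let $\Cc_\infty$ be a subsequential limit. By \eqref{eq-cone} and Proposition \ref{prop-scal}, there is a bijection from $\Cc_i$ to $(M_i,tg_i)$ that preserves base points and has distortion at most $C\sqrt t$. Letting $i\to\infty$, we see that balls of equal radius about the base points of $\Cc_\infty$ and $(X,\sqrt t\,d)$ are $C\sqrt t$-close. Hence $(X,\sqrt t\,d,p_\infty)\to\Cc_\infty$ as $t\to0$. In particular $\Cc_\infty$ does not depend on the subsequence.
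\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
(1) Propositions \ref{prop-avr} and \ref{prop-scal} give the bounds on $\AVR$, $R$ and $\mu$. Propositions \ref{prop-decay}(1) and \ref{prop-point} give
\[
|\nabla^k\Rm|\leq C(n,k,\Lambda_0)\min\{1,r_p\}^{-\alpha(k+2)} .
\]
We use this estimate on $\{r_p\leq\max\{1,D\}\}$, and Proposition \ref{prop-decay}(2),(3) on the complement.

(2) Pass to a subsequence along which the manifolds converge to $(X,d,p_\infty)$, the entropies converge, and the functions $F_i$ converge locally uniformly to some $F_\infty$. The last is possible since $|\nabla F_i|\leq C+r_{p_i}/2$.

Away from the tips, (1) and (E) give locally uniform bounds on the injectivity radius and on all derivatives of the curvature. The soliton equation then bounds all derivatives of $f_i$. By the Cheeger--Gromov theorem, a further subsequence converges smoothly on $X\setminus\{p_\infty\}$ to a solution of the expander equation with $\Ric\geq0$. The normalization passes to the limit, by volume convergence and the bound $e^{-f_i}\leq Ce^{-r_{p_i}^2/4}$.

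The inequalities \eqref{eq-hess} and \eqref{eq-F} also pass to the limit. Thus $F_\infty-F_\infty(p_\infty)$ is comparable to $d(p_\infty,\cdot)^2$, and it is a proper submersion from $X\setminus\{p_\infty\}$ to $(0,\infty)$. By smooth convergence, a level set of $F_\infty$ is diffeomorphic to a level set of $F_i$ for large $i$, and hence to $\Sph^{n-1}$. So $X$ is homeomorphic to the open cone over $\Sph^{n-1}$, which is $\RR^n$.

Suppose the volume density at $p_\infty$ exceeds $1-\eta$. By (A), the numbers $\rho_{g_i}(p_i)$ are bounded below. Lemma \ref{lem-transport}(1) then bounds all derivatives of the curvature on a ball of fixed radius about $p_i$. After passing to a subsequence, the convergence is smooth across $p_\infty$.

(3) The first assertion is Lemma \ref{lem-exchange}. Suppose $\A^k(g_i)\leq\Lambda_k$ for all $i,k$. By (1), the rescaled metrics $tg_i$ satisfy $|\nabla^k\Rm|\leq C_kr^{-2-k}$ at distance $r\geq\sqrt t$ from the tip, with constants independent of $i$ and $t$. They are uniformly noncollapsed. The same holds for $tg_\infty$.

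Consequently each $g_i$, including $g_\infty$, blows down to its cone smoothly outside the apex. It follows that $\A^k(g_i)$ is the maximum of $|\nabla^k\Rm|$ on the unit sphere of $\Cc_i$. The cones inherit the uniform bounds, so the convergence $\Cc_i\to\Cc_\infty$ is also smooth outside the apex. Therefore $\A^k(g_\infty)=\lim_i\A^k(g_i)\leq\Lambda_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-vol}]
Part (1) is Proposition \ref{prop-scal}. For (2) and (3) we first prove the curvature bounds.

If $n\leq3$, then $|\Rm|\leq C(n)R$. If $\sec\geq-K$ with $K\geq0$, then $|\Rm|\leq C(n)(R+K)$, because $R$ is a sum of sectional curvatures. In both cases the curvature is bounded by Lemma \ref{lem-basic}. So the expander lies in $\Nc(n,v)$, and (1) gives the uniform bound.

Let $n=4$. Cao and Liu \cite{CL} proved that every four-dimensional expander with $\Ric\geq0$ has bounded curvature, so we are again in $\Nc(4,v)$. Suppose that $Q_i=\sup|\Rm(g_i)|\to\infty$ along a sequence, and choose $x_i$ with $|\Rm|(x_i)\geq Q_i/2$. By (E), $\rho_{g_i}\geq cQ_i^{-1/2}$ everywhere. By Lemma \ref{lem-transport}(1), a subsequence of $(M_i,Q_ig_i,x_i)$ converges smoothly to a complete nonflat manifold $N$ with $\AVR\geq v$. By (1), $N$ is Ricci flat. After passing to a subsequence, one of two cases occurs.

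\emph{Case 1: $Q_i^{1/2}r_{p_i}(x_i)\to\infty$.} The vector field $\nabla f_i/(Q_i^{1/2}|\nabla f_i|(x_i))$ has unit length at $x_i$ for the rescaled metric. By \eqref{eq-hess}, its covariant derivative has norm at most $C/(Q_i^{1/2}r_{p_i}(x_i))$. So $N$ carries a nonzero parallel vector field. It is then locally the product of a line and a Ricci flat three-manifold, and hence flat. This is a contradiction.

\emph{Case 2: $Q_i^{1/2}r_{p_i}(x_i)$ is bounded.} For $s>0$, consider the smooth closed balls $\{F_i-F_i(p_i)\leq s^2/Q_i\}$. By \eqref{eq-F}, they lie between the rescaled metric balls about $p_i$ of radii $cs$ and $2s$. So $N$ is exhausted by smoothly embedded closed balls, and it is simply connected at infinity. On the other hand, $N$ has finite $L^2$ curvature by \cite{CN}. By \cite{BKN} it is asymptotically locally Euclidean, with end modelled on $\RR^4/\Gamma$ for a finite group $\Gamma$ acting freely on $\Sph^3$. The group $\Gamma$ must be trivial. Then $\AVR(N)=1$, so $N$ is flat by the Bishop--Gromov theorem. This is again a contradiction.

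Once the curvature is uniformly bounded, (E) and Lemma \ref{lem-transport}(1) bound the injectivity radius and all derivatives of the curvature. As in the preceding proof, a subsequence converges smoothly to a normalized expander. The conditions $\Ric\geq0$, $V\geq v$ and $\sec\geq-K$ pass to the limit. Lemma \ref{lem-exchange} gives the continuity of the asymptotic cone.
\end{proof}

\section{Concentration of curvature at the tip}\label{sec-ex}

Throughout this section $n=4m+4$, and $c,C$ are positive constants depending only on $m$. We do not use the existence results of \cite{Chi2}, since we need estimates that are uniform in the parameter.

\subsection{The equations}
Write the unit round metric on $\Sph^{4m+3}$ as $g_V+g_H$, the sum of its vertical and horizontal parts for the Hopf fibration $\Sph^3\to\Sph^{4m+3}\to\mathbb{HP}^m$. We look for
\[
g=dr^2+a(r)^2g_V+b(r)^2g_H,\qquad f=f(r).
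\]
Put
\[
x_1=\frac{a'}a,\quad x_2=\frac{b'}b,\quad H=3x_1+4mx_2,\quad\xi=H+f',\quad W=e^fa^3b^{4m},
\]
so that $W'=\xi W$. The vertical and horizontal Ricci eigenvalues of the sphere $\{r=\mathrm{const}\}$ are \cite[Chapter 9]{Bes}
\[
\bar P_1=\frac2{a^2}+\frac{4ma^2}{b^4},\qquad\bar P_2=\frac{4m+8}{b^2}-\frac{6a^2}{b^4}.
\]
The radial, vertical and horizontal Ricci eigenvalues of $g$ are
\[
P_0=-3(x_1'+x_1^2)-4m(x_2'+x_2^2),\qquad P_i=\bar P_i-x_i'-Hx_i\quad(i=1,2).
\]
The corresponding eigenvalues of $\nabla^2f$ are $f''$ and $f'x_i$. For $\lambda>1/2$, consider the system
\begin{align}
x_i'+\xi x_i&=\bar P_i+\tfrac12\qquad(i=1,2),\label{eq-x}\\
f''+\xi f'&=f+n\lambda.\label{eq-f}
\end{align}
Equation \eqref{eq-x} says that $P_i=f'x_i-\frac12$. With $\varphi=\log(a/b)$, the difference of the two equations \eqref{eq-x} is
\begin{equation}\label{eq-phi}
\varphi''+\xi\varphi'=\frac2{a^2}(1-e^{2\varphi})\big(1-(2m+3)e^{2\varphi}\big).
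\end{equation}

\begin{lemma}\label{lem-local}
For each $q>0$ the system has an analytic solution near $r=0$, with $a,b$ odd, $f$ even, $a'(0)=b'(0)=1$ and
\[
f=\tfrac\lambda2r^2+O(r^4),\qquad\varphi=-qr^2+O(r^4).
\]
As long as it exists, it defines a smooth solution of the expander equation on a ball in $\RR^n$. At the origin, $\Ric=(\lambda-\frac12)g$, and two of the sectional curvatures differ by $6q$.
\end{lemma}

\begin{proof}
Let $\chi=\log(a^3b^{4m}/r^{n-1})$, $u=(\varphi,\chi,f)$ and $\partial=r\,d/dr$. After multiplication by $r^2$, the system becomes
\begin{align*}
(\partial-2)(\partial+n)\varphi&=N_1,\\
(\partial+1)(\partial+2n-4)\chi+(n-1)\partial f&=\tfrac{n-1}2r^2+N_2,\\
\partial(\partial+n-2)f&=n\lambda r^2+N_3 .
\end{align*}
Here the $N_l$ are analytic functions of $(r^2,u,\partial u)$ that vanish to second order at $0$. Write $u=\sum_{j\geq1}u_jr^{2j}$. The terms of order $r^2$ are satisfied by
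\[
u_1=\big(-q,\ -\tfrac16(\lambda-\tfrac12),\ \tfrac\lambda2\big).
\]
For $j\geq2$, the linear operator on the left acts on $u_j$ by an invertible matrix whose inverse has norm $O(j^{-2})$. For small $\delta>0$, the contraction principle in the set $\{\sum_{j\geq2}j|u_j|\delta^j\leq\delta\}$ therefore gives a convergent solution.

Let $y$ be the position vector of $\RR^n$, let $g_E$ be the Euclidean metric, and let $J_1,J_2,J_3$ be the quaternionic structures. Then
\[
g=g_E+\frac{b^2-r^2}{r^4}\big(r^2g_E-\langle y,dy\rangle^2\big)+\frac{a^2-b^2}{r^4}\sum_{l=1}^3\langle J_ly,dy\rangle^2,
\]
which is smooth at the origin.

By \eqref{eq-x}, the tensor $T=\nabla^2f-\Ric-g/2$ has the form $E\,dr^2$. For any metric and any function, the contracted Bianchi identity gives
\[
\dv T-\tfrac12\nabla\tr T+T(\nabla f)=\tfrac12\nabla\big(\Delta f+|\nabla f|^2-f\big).
\]
The right-hand side vanishes by \eqref{eq-f}, so $E'+2\xi E=0$. Thus $EW^2$ is constant, and letting $r\to0$ shows that $E=0$.

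At the origin $\nabla^2f=\lambda g$. The radial sectional curvatures $-a''/a$ and $-b''/b$ have limits there which differ by $6q$.
\end{proof}

The next lemma keeps the shape of the spheres in a compact set, uniformly in $q$ and $\lambda$. Lyapunov functions of this kind are a familiar tool for cohomogeneity one Einstein metrics; compare \cite{Boh}.

\begin{lemma}\label{lem-shape}
On the whole interval of existence, $x_1,x_2,f'>0$ and $cb\leq a<b$. In particular $\bar P_i\geq2/b^2$.
\end{lemma}

\begin{proof}
Consider the largest interval $(0,r_0)$ on which $\varphi<0$. There $\bar P_i\geq2/b^2$. The equations can be written as
\begin{equation}\label{eq-int}
Wx_i=\int_0^rW(\bar P_i+\tfrac12),\qquad Wf'=\int_0^rW(f+n\lambda),
\end{equation}
so $x_1,x_2$ and $f'$ are positive on $(0,r_0)$. Define
\[
U(\varphi)=-2\int_0^\varphi(1-e^{2s})\big(1-(2m+3)e^{2s}\big)\,ds,\qquad\mathcal E=\tfrac12a^2(\varphi')^2+U(\varphi).
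\]
By \eqref{eq-phi},
\[
\mathcal E'=-(\xi-x_1)\,a^2(\varphi')^2\leq0,
\]
with strict inequality for small $r>0$. Also $\mathcal E\to0$ as $r\to0$. Hence $U(\varphi(r))\leq\mathcal E(r')<0$ whenever $0<r'\leq r<r_0$. Since $U(0)=0$, the function $\varphi$ cannot return to $0$, so $(0,r_0)$ is the whole interval of existence. Since $U(\varphi)\to+\infty$ as $\varphi\to-\infty$, the inequality $U(\varphi)<0$ bounds $\varphi$ from below in terms of $m$.
\end{proof}

\subsection{Positivity of the Ricci curvature}

\begin{prop}\label{prop-ric}
For every sufficiently large $K$, depending on $m$, there is $\lambda=\lambda(m,K)$ with the following property. For every $q>0$, the solution exists on $(0,\infty)$ and has $\Ric>0$. The limits $a_\infty=\lim_{r\to\infty}a/r$ and $b_\infty=\lim_{r\to\infty}b/r$ exist, and
\[
cb_\infty\leq a_\infty\leq b_\infty,\qquad0<c(m,K)\leq b_\infty\leq CK^{-1/2}.
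\]
\end{prop}

\begin{proof}
Let $K\geq1$ and $\lambda\geq K^2$, and put $r_K=K/\sqrt\lambda\leq1$. Let $(0,\bar r)$ be the largest interval on which the solution exists and $P_0,P_1,P_2>0$.

On this interval the Bishop inequality gives $H\leq(n-1)/r$. Hence $J=a^3b^{4m}/r^{n-1}$ is nonincreasing and at most $1$. Moreover $f''>1/2$, and $(f')^2+R=f+R_*$ with $R_*<n\lambda$. Together with Lemma \ref{lem-shape}, these facts give
\begin{equation}\label{eq-rough}
0<x_i\leq\frac nr,\qquad b\leq Cr,\qquad\frac r2\leq f'\leq\sqrt{n\lambda}+\frac r2 .
\end{equation}
If $\bar r<\infty$, these bounds show that the solution extends beyond $\bar r$. The contracted Bianchi identity and $R'=-2f'P_0$ give
\[
(WP_0)'=W(3x_1P_1+4mx_2P_2),
\]
so $P_0(\bar r)>0$. Therefore
\begin{equation}\label{eq-exit}
\bar r<\infty\quad\Longrightarrow\quad P_i(\bar r)=0\ \text{ for some }i\in\{1,2\}.
\end{equation}

\emph{Step 1: $\bar r>r_K$ when $\lambda$ is large.} Let $r\leq\min\{\bar r,r_K\}$. By \eqref{eq-rough}, $\int_{r/2}^r\xi\leq CK$. So $W\geq e^{-CK}W(r)$ on $[r/2,r]$. We use \eqref{eq-int}, the bound $\bar P_i\geq2/b^2$, and the fact that $b$ is increasing. With constants $c_K>0$ depending only on $m$ and $K$, we obtain
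\begin{equation}\label{eq-lower}
f'(r)\geq c_K\lambda r,\qquad x_i(r)\geq\frac{c_Kr}{b(r)^2}.
\end{equation}
Since $b\leq Cr$, it follows that $P_i=f'x_i-\frac12\geq c\,c_K^2\lambda-\frac12$. Fix $\lambda=\lambda(m,K)\geq K^2$ so that this is positive. Then $\bar r>r_K$ by \eqref{eq-exit}.

\emph{Step 2: the spheres are small beyond $r_K$.} The first estimate in \eqref{eq-lower} holds with $K$ replaced by $1$ when $r\leq\lambda^{-1/2}$. Since $f'$ is increasing, we get $f'\geq c\sqrt\lambda$ on $[\lambda^{-1/2},r_K]$, with $c$ independent of $K$. On this interval $Z=bb'$ satisfies
\[
Z'=b^2(\bar P_2+\tfrac12)-(\xi-2x_2)Z\leq C-c\sqrt\lambda\,Z,
\]
because $b\leq C$ and $\xi-2x_2\geq f'$. By \eqref{eq-rough}, $Z(\lambda^{-1/2})\leq C\lambda^{-1/2}$. Hence $Z\leq C\lambda^{-1/2}$ on the whole interval. Integrating,
\[
b(r_K)^2\leq\frac{CK}\lambda=\frac CK\,r_K^2 .
\]
Now $J$ is nonincreasing, and it is comparable to $(b/r)^{n-1}$ by Lemma \ref{lem-shape}. Therefore
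\begin{equation}\label{eq-small}
b(r)^2\leq\frac CK\,r^2\qquad(r_K\leq r<\bar r).
\end{equation}

\emph{Step 3: $\bar r=\infty$.} Take $K$ so large that \eqref{eq-small} implies $2/b^2\geq2n^2/r^2$. By \eqref{eq-rough}, we then have $\bar P_i-Hx_i\geq n^2/r^2$ on $[r_K,\bar r)$. Differentiating $P_i=f'x_i-\frac12$ gives
\[
P_i'=f''x_i+f'(\bar P_i-Hx_i-P_i).
\]
If $\bar r<\infty$ and $P_i(\bar r)=0$, this shows that $P_i'(\bar r)>0$. That is impossible, since $P_i>0$ on $(0,\bar r)$. By \eqref{eq-exit}, $\bar r=\infty$.

\emph{Step 4: the limits.} From $P_i>0$ and \eqref{eq-rough} we get $x_i>1/(r+2\sqrt{n\lambda})$. Thus $a/(r+2\sqrt{n\lambda})$ and $b/(r+2\sqrt{n\lambda})$ are increasing. They are bounded, so $a_\infty$ and $b_\infty$ exist. The upper bound for $b_\infty$ is \eqref{eq-small}, and the comparison of $a_\infty$ with $b_\infty$ is Lemma \ref{lem-shape}. Finally, \eqref{eq-lower} and $x_2\leq n/r$ give $b(r_K)^2\geq c_Kr_K^2/n$. Hence
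\[
b_\infty\geq\frac{b(r_K)}{r_K+2\sqrt{n\lambda}}\geq c(m,K).\qedhere
\]
\end{proof}

\subsection{The asymptotic cones}

\begin{lemma}\label{lem-smooth}
Each solution given by Proposition \ref{prop-ric} blows down, smoothly outside the apex, to the cone $dr^2+r^2(a_\infty^2g_V+b_\infty^2g_H)$.
\end{lemma}

\begin{proof}
The constants in this proof may depend on $q$. We show by induction on $k$ that, as $r\to\infty$,
\begin{equation}\label{eq-ind}
x_i^{(k)}=O(r^{-1-k}),\qquad f^{(k+1)}=O(r^{1-k}).
\end{equation}
The case $k=0$ is \eqref{eq-rough}. Assume \eqref{eq-ind} for all orders less than $k$. Then $\bar P_i^{(l)}=O(r^{-2-l})$ for $l\leq k$.

Differentiating \eqref{eq-x} $k-1$ times gives the rough bound $x_i^{(k)}=O(r^{1-k})$. Differentiating $f''=\frac12+P_0$ $k-1$ times then gives $f^{(k+1)}=O(r^{1-k})$. So $\xi^{(l)}=O(r^{1-l})$ for all $l\leq k$. Differentiating \eqref{eq-x} $k$ times now yields
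\[
\big(x_i^{(k)}\big)'+\xi x_i^{(k)}=O(r^{-k}).
\]
Since $\xi\geq r/2$, large multiples of $\pm r^{-1-k}$ are barriers for this equation when $r$ is large. This proves \eqref{eq-ind}.

By \eqref{eq-ind}, the functions $r\mapsto a(sr)/s$ and $r\mapsto b(sr)/s$ are bounded in $C^\infty_{\mathrm{loc}}(0,\infty)$ as $s\to\infty$. They therefore converge smoothly to $a_\infty r$ and $b_\infty r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-ex}]
The metrics $wg_V+g_H$ with $0<w\leq1$ have positive sectional curvature, being Cheeger deformations of the round metric; see \cite{VZ}. The link of the cone in Lemma \ref{lem-smooth} is $b_\infty^2(wg_V+g_H)$, with $w\in[c,1]$ and $b_\infty^2\leq C/K$. We fix $K=K(m)$ so large that Proposition \ref{prop-ric} applies and all these links have sectional curvature greater than $1$. This also fixes $\lambda$.

Let $(g_q,f_q)$ be the resulting expanders, with a constant added to $f_q$ to normalize it. They are complete and have $\Ric>0$. As $q$ varies, $(a_\infty,b_\infty)$ stays in a compact subset of $(0,\infty)^2$, which proves (2). By Lemma \ref{lem-smooth}, $\A^k(g_q)$ is the value of $|\nabla^k\Rm|$ on the unit sphere of the cone. This is a continuous function of $(a_\infty,b_\infty)$, so it is bounded by some $\Lambda_k$ independent of $q$. This proves (1). Finally, Lemmas \ref{lem-basic} and \ref{lem-local} give $\max R_{g_q}=n(\lambda-\frac12)$ and $|\Rm(g_q)|(0)\geq cq$, which proves (3).

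In particular, no sequence with $q\to\infty$ converges smoothly at the tip. The limits of such sequences provided by Theorem \ref{thm-main} have exactly one singular point.
\end{proof}

\end{document}
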